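\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Co}{{\rm F}}
\newcommand{\RC}{{\rm A}}

\begin{document}

\title{Recovering a Message from Its Fragments:\\ A Short Proof of the Torn-Paper Capacity Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The torn-paper channel cuts a binary codeword into pieces of random lengths, loses some of them, and delivers the rest without their order. Ravi, Vahid and Shomorony proved that its capacity is $\Co-\RC$, a coverage fraction minus an alignment cost. We give a short, self-contained proof of their theorem. Earlier converses divide the fragments into classes by length and control each class separately. We instead count the possible outputs with one product formula. This proves the theorem under weaker hypotheses and also yields the strong converse. In a separate section we give a short proof of the corresponding formula under binary symmetric noise, recently established by Liu and Raviv, and we allow lost pieces there as well.
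\end{abstract}

\section{Introduction}

Suppose that a binary codeword of length $n$ is torn into pieces, that some pieces go missing, and that the others reach the decoder in no particular order. How many bits is a surviving piece worth? A piece of length $l$ shows $l$ bits, but it takes about $\log n$ bits to say where it belongs. This suggests the value $(l-\log n)^+$, where $(x)^+=\max(0,x)$. Why can no code do better, and why should these values add up over pieces of different lengths?

Shomorony and Vahid \cite{SV} introduced this \emph{torn-paper channel} (TPC) as a model of strand breakage in DNA storage. For geometric lengths of mean $\ell_n$ and no losses, they found the capacity $e^{-\alpha}$, where $\alpha=\lim (\log n)/\ell_n$. Ravi, Vahid and Shomorony \cite{RVS21,RVS} allowed a general length distribution and a length-dependent loss probability $d(\cdot)$. Their main theorem \cite[Theorem~1]{RVS} states that the capacity is
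\begin{equation}\label{eq:intro}
\Co_d\{\log n\}-\RC_d\{\log n\}.
\end{equation}
The first term is the fraction of the codeword covered by surviving pieces of length at least $\log n$. The second charges $\log n$ bits to each such piece.

The difficulty lies in the converse. The proof in \cite{RVS} sorts the fragments into bins by length, proves concentration of the number of fragments in each bin, and estimates the entropy of each bin. It then treats the very long fragments separately, bounds the accumulated errors, and takes limits in two binning parameters.

Our main contribution is a proof of \eqref{eq:intro} that needs none of these steps. For a multiset $\M$ of nonempty binary strings, define its \emph{surplus} by
\begin{equation}\label{eq:S}
S(\M)=\sum_{y\in\M}(|y|-\log n)^+ .
\end{equation}
The proof consists of three facts.
\begin{enumerate}
\item The surplus of the channel output, divided by $n$, converges to \eqref{eq:intro}.
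\item A random codeword contains $\M$ with probability at most $2^{-S(\M)}$.
\item At most $2^{s+o(n)}$ multisets have total length at most $n$ and surplus at most $s$.
\end{enumerate}
The first is a law of large numbers and the second is a union bound. The third replaces the whole converse of \cite{RVS}, and it takes three displayed formulas to prove.

The second result of \cite{RVS} is a pair of inner and outer bounds for the TPC with binary symmetric noise. Liu and Raviv \cite{LR} have since shown that the inner bound is the capacity. Section~\ref{sec:noisy} gives a short proof of this too, so both theorems of \cite{RVS} are covered. The proof of \eqref{eq:intro} does not use that section.

\medskip
\noindent\textbf{Related Work:}
Counting output multisets goes back to Heckel, Shomorony, Ramchandran and Tse \cite{HSRT}, who treated strings of one fixed length. The converses in \cite{SV,RVS21,RVS} apply that count to each length bin. The closest recent work is \cite{LR}, which treats the noisy channel without losses. It reveals the cuts to the decoder, groups the fragments by exact length, proves a uniform bound for the noisy shuffling channel of \cite{SH}, and sums over the groups. We also reveal the cuts in Section~\ref{sec:noisy}, and we claim no priority for the noisy capacity formula. Structured codes that achieve capacity for geometric lengths are given in \cite{XW,LRcodes}.

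Our achievability arguments are those of \cite{SV,RVS}, rewritten in terms of the surplus. The law of large numbers follows the proof of Wald's identities \cite{Wald}, the first of which is used for a similar purpose in \cite{LR}. Bounding a count by a weighted product is Rankin's trick \cite{Rankin}, and the product formula for multisets is classical \cite{FS}. What is new here, to our knowledge, is a choice of weights for which this trick handles all fragment lengths at once. The sampling step in Section~\ref{sec:noisy} is in the spirit of channel resolvability \cite{HV} and of leave-one-out bounds on mutual information \cite{Poole}.

\section{The Torn-Paper Channel with Lost Pieces}\label{sec:main}

This section proves the main theorem. Only the law of large numbers is deferred to the Appendix.

\subsection{Problem Setting}

A message $W$, uniform on $\{1,\dots,M\}$, is encoded as $X^n\in\{0,1\}^n$. Let $(N_1,B_1),(N_2,B_2),\dots$ be i.i.d.\ pairs, independent of $W$, whose law may depend on $n$. The length $N_i$ is a positive integer with mean $\ell_n$, and $B_i\in\{0,1\}$ satisfies $\Pr(B_i=0\mid N_i)=d(N_i)$. Let $K\le n$ be the first index with $N_1+\dots+N_K\ge n$.

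The channel cuts $X^n$ into consecutive pieces of lengths $N_1,\dots,N_K$, truncating the last piece at position $n$. Its output $\Y$ is the multiset of the pieces with $B_i=1$. From $\Y$ the decoder forms an estimate $\hat W$. A rate $R\geq 0$ is achievable if there are codes with $M\ge 2^{nR}$ and $\Pr(\hat W\ne W)\to0$. The capacity is the supremum of the achievable rates.

The hypotheses of \cite{RVS} are that (i) $(\log n)/\ell_n\to\alpha\in(0,\infty)$ and (ii) $E[N_1^2]=O(\log^2 n)$. In this section we need only the weaker condition\footnote{If draws with $N_i=0$ are permitted, they produce no piece and can be removed by conditioning on $N_i\ge1$. This divides $E[N_1^2]$ by $\Pr(N_1\ge1)\ge \ell_n^2/E[N_1^2]$, which is bounded away from zero under (i) and (ii).}
\begin{equation}\label{eq:moment}
E[N_1^2]=o(n).
\end{equation}

\noindent\textbf{Notation:} Logarithms are to base $2$, and $|y|$ is the length of the string $y$. Sums and products over a multiset count multiplicities.

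\subsection{Capacity of the TPC}

The formula involves two limits, which are assumed to exist, as in \cite{RVS}.

\begin{defn}
For a threshold $g=g(n)$, the coverage fraction and the alignment cost are
\begin{align*}
\Co_d\{g\}&=\lim_{n\to\infty}E\Big[\frac1n\sum_{i=1}^K N_iB_i\one_{\{N_i\ge g\}}\Big],&
\RC_d\{g\}&=\lim_{n\to\infty}E\Big[\frac{\log n}{n}\sum_{i=1}^K B_i\one_{\{N_i\ge g\}}\Big].
\end{align*}
\end{defn}

\begin{theorem}\label{thm:main}
Under \eqref{eq:moment}, the capacity of the TPC equals
\[
C\triangleq\Co_d\{\log n\}-\RC_d\{\log n\}.
\]
Moreover, at every rate above $C$ the error probability tends to $1$.
\end{theorem}

The length distribution enters the proof only through the next lemma, which is proved in the Appendix. Note that $S(\Y)$ does not depend on the codeword.

\begin{lemma}\label{lem:lln}
As $n\to\infty$, $S(\Y)/n\to C$ in probability.
\end{lemma}

\subsection{Achievability via Random Coding}

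Say that $x\in\{0,1\}^n$ \emph{contains} $\M$ if the members of $\M$ occur as non-overlapping substrings of $x$. Suppose that $\M$ has $k$ members of length at least $\log n$, and that their total length is $L$. These members have at most $n^k$ non-overlapping placements, and a uniformly random $x$ agrees with each placement with probability $2^{-L}$. Hence
\begin{equation}\label{eq:contain}
\Pr(x\text{ contains }\M)\le n^k2^{-L}=2^{-S(\M)}.
\end{equation}

Let $R<R+\delta<C$, and draw $M=\lceil 2^{nR}\rceil$ codewords independently and uniformly. The decoder looks for a unique codeword that contains $\Y$. The transmitted codeword contains $\Y$, and the others are independent of $\Y$. By \eqref{eq:contain} and Lemma~\ref{lem:lln}, the error probability averaged over codebooks is at most
\[
\Pr\big(S(\Y)<n(R+\delta)\big)+(M-1)2^{-n(R+\delta)}\to0 .
\]
Some codebook does at least as well as this average, so $R$ is achievable.

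\subsection{Converse via Counting}

Let $\Out_s$ be the family of all multisets of nonempty binary strings with total length at most $n$ and surplus at most $s$. To count them, we would like to give each string $y$ the weight $\min\{1,n2^{-|y|}\}$. Then $\M$ has weight $2^{-S(\M)}$, while the strings of any one length weigh at most $n$ in total. A slight damping reduces the combined weight of the strings of \emph{all} lengths to $o(n)$, and this is enough.

\begin{lemma}\label{lem:count}
Fix $\epsilon\in(0,1)$. Then $|\Out_s|\le 2^{s+2\epsilon n+o(n)}$, uniformly in $s$.
\end{lemma}

\begin{proof}
For each nonempty string $y$, set $w(y)=2^{-2\epsilon|y|}\min\{1,n2^{-|y|}\}$. Every $\M\in\Out_s$ satisfies
\begin{equation}\label{eq:each}
\prod_{y\in\M}w(y)\ge 2^{-2\epsilon n-s}.
\end{equation}
Put $\eta=1-2^{-\epsilon}$, so that $1-w(y)\ge\eta$. Since $\min\{1,t\}\le t^{1-\epsilon}$ for $t>0$,
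\begin{equation}\label{eq:strings}
\sum_y w(y)\le\sum_{l\ge1}2^l\,2^{-2\epsilon l}\,(n2^{-l})^{1-\epsilon}
=n^{1-\epsilon}\sum_{l\ge1}2^{-\epsilon l}\le\frac{n^{1-\epsilon}}{\eta}.
\end{equation}
A multiset is a choice of a multiplicity for each string. Summing over all finite multisets therefore gives
\begin{equation}\label{eq:euler}
\sum_{\M}\prod_{y\in\M}w(y)=\prod_y\frac1{1-w(y)}
\overset{(a)}{\le}\exp\Big(\sum_y\frac{w(y)}{\eta}\Big)
\overset{(b)}{\le}\exp\Big(\frac{n^{1-\epsilon}}{\eta^2}\Big)=2^{o(n)},
\end{equation}
where $(a)$ uses $\frac1{1-w}=1+\frac{w}{1-w}\le e^{w/\eta}$ and $(b)$ is \eqref{eq:strings}. By \eqref{eq:each}, the left side of \eqref{eq:euler} is at least $|\Out_s|\,2^{-2\epsilon n-s}$.
\end{proof}

Now take any codes with $M\ge2^{nR}$ and $R>C$. Choose $\epsilon\in(0,1)$ with $C+3\epsilon<R$, and let $s=n(C+\epsilon)$. The decoder maps the outputs in $\Out_s$ to a set of at most $|\Out_s|$ messages. If decoding succeeds, then either $S(\Y)>s$ or $W$ lies in that set. By Lemmas~\ref{lem:lln} and~\ref{lem:count},
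\[
\Pr(\hat W=W)\le\Pr\big(S(\Y)>s\big)+\frac{|\Out_s|}{M}
\le o(1)+2^{-n(R-C-3\epsilon)+o(n)}\to0 .
\]
This completes the proof of Theorem~\ref{thm:main}.\hfill$\blacksquare$

\section{The Noisy Torn-Paper Channel}\label{sec:noisy}

Now let each bit be flipped independently with probability $p\in(0,1/2)$ before the tearing. Write $c=1-H(p)$, where $H(p)$ is the binary entropy. We assume \eqref{eq:moment} and $\ell_n\to\infty$, both of which follow from (i) and (ii).

\begin{theorem}\label{thm:noisy}
Provided the two limits exist, the capacity of the noisy TPC equals
\[
C_c\triangleq c\,\Co_d\Big\{\frac{\log n}{c}\Big\}-\RC_d\Big\{\frac{\log n}{c}\Big\}.
\]
\end{theorem}

For $d\equiv0$, achievability is due to \cite{RVS} and the converse to \cite{LR}. In that case $C_c$ is the inner bound of \cite[Theorem~3]{RVS}. The outer bound there is $c\,\Co_0\{\log n\}-\RC_0\{2\log n/(1-H(2p))\}$. For $p<1/4$ it is at least $C_c$, because $1\le 1/c\le 2/(1-H(2p))$ and both $\Co_0$ and $\RC_0$ are nonincreasing in the threshold.\footnote{Some restriction on $p$ is implicit in that outer bound. It is negative for $p=0.45$ and $N_i\equiv\lceil4\log n\rceil$.}

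The surplus is now $S_c=\sum_{y\in\Y}(c|y|-\log n)^+$. The Appendix proves the following lemma together with Lemma~\ref{lem:lln}.

\begin{lemma}\label{lem:llnc}
As $n\to\infty$, $S_c/n\to C_c$ in $L^2$, and $E[K]=o(n)$.
\end{lemma}

Let $P(y|x)$ be the probability that the noise turns the string $x$ into $y$. It is zero if the lengths differ. Set $\imath(x,y)=\log(2^{|y|}P(y|x))$. When $y$ is a noisy copy of $x$, this is a sum of $|x|$ i.i.d.\ terms with mean $c$ and a finite variance $\sigma^2$ that depends only on $p$.

\subsection{Achievability via Threshold Decoding}

Let $R<R+2\delta<C_c$, and use the same random codebook as before. The decoder keeps the fragments with $c|y|\ge\log n$. If there are $k$ of them, of total length $L$, then $S_c=cL-k\log n$. A codeword is accepted if some non-overlapping placement of these fragments on it has total $\imath$ at least $cL-n\delta$. The decoder looks for a unique accepted codeword.

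By Chebyshev's inequality, the true placement on the transmitted codeword fails with probability at most $\sigma^2/(n\delta^2)$. For any other codeword and any fixed placement, $E[2^{\sum\imath}\mid\Y]=1$, because $\sum_xP(y|x)=1$. By Markov's inequality, such a codeword is accepted with conditional probability at most $n^k2^{-cL+n\delta}=2^{-S_c+n\delta}$. The average error probability is therefore at most
\[
\frac{\sigma^2}{n\delta^2}+\Pr\big(S_c<n(R+2\delta)\big)+2^{-n\delta}\to0 .
\]

\subsection{Converse via Sampling}

Let $T$ record the cuts and which pieces survive. It is independent of $W$, and it determines $S_c$. The idea is to reveal a small random sample of the clean fragments, which costs few bits. We then compare two predictions of a noisy fragment, one from the sample alone and one from the sample with the fragment's own source mixed in.

\begin{lemma}\label{lem:sample}
There is a constant $\gamma$, depending only on $p$, with the following property. For every code, every $\epsilon\in(0,1)$, and every value $t$ of $T$ with $k$ surviving pieces,
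\[
I(W;\Y\mid T=t)\le S_c+6\epsilon n+\gamma\sqrt{kn/\epsilon}.
\]
\end{lemma}

\begin{proof}
We condition on $T=t$ throughout and may assume $k\ge1$. Let $\X$ be the multiset of the surviving pieces before noise. List them in uniformly random order as $U_1,\dots,U_k$, and let $V_j$ be the noisy copy of $U_j$. The pairs $(U_j,V_j)$ are exchangeable. By data processing,
\[
I(W;\Y)\le I(\X;V^k)=H(V^k)-H(V^k|\X).
\]
Set $m=\lceil\epsilon k\rceil$, and let $\U$ be the multiset $\{U_1,\dots,U_m\}$.

The function $Q(y)=2^{-|y|}/(|y|(|y|+1))$ is a probability distribution on nonempty strings, and $\log(1/Q(y))\le3|y|$. Since $E|U_j|\le n/k$, Gibbs' inequality shows that each $U_j$ and each $V_j$ has entropy at most $3n/k$. As $m-1<\epsilon k$,
\begin{align}
H(V^k)&\le H(U^{m-1},V^{m-1})+\sum_{j=m}^kH(V_j|U^{m-1})\nonumber\\
&\le6\epsilon n+(k-m+1)H(V_m|U^{m-1}).\label{eq:upper}
\end{align}

Next fix $j\le k-m+1$ and let $J=\{j,\dots,j+m-1\}$. Given $\X$ and the pairs $(U_i,V_i)$ with $i\notin J$, the multiset $\{U_i:i\in J\}$ is known, and $V_j$ is a noisy copy of a uniformly chosen member of it. Conditioning reduces entropy, so exchangeability gives $H(V_j|\X,V^{j-1})\ge H(V_m|\U)$. By the chain rule,
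\begin{equation}\label{eq:lower}
H(V^k|\X)\ge(k-m+1)H(V_m|\U).
\end{equation}

To compare \eqref{eq:upper} with \eqref{eq:lower}, put
\[
a=\sum_{i<m}P(V_m|U_i),\qquad b=P(V_m|U_m),\qquad q=mQ(V_m).
\]
Then $H(V_m|\U)=E\log\frac{m}{a+b}$. The function $v\mapsto\frac1{2m}\big(\sum_{i<m}P(v|U_i)+mQ(v)\big)$ is determined by $U^{m-1}$ and sums to at most $1$. Gibbs' inequality thus gives $H(V_m|U^{m-1})\le E\log\frac{2m}{a+q}$, and
\begin{equation}\label{eq:diff}
H(V_m|U^{m-1})-H(V_m|\U)\le1+E\log\frac{a+b}{a+q}\le1+E\Big(\log\frac bq\Big)^+ .
\end{equation}

With $l=|U_m|$, we have $\log(b/q)=\imath(U_m,V_m)+\log(l(l+1))-\log m$. Given $l$, the mean of $|\imath(U_m,V_m)-cl|$ is at most $\sigma\sqrt l$. Also $m\le n$ and $1+\log(l(l+1))=O(\sqrt l)$. Hence \eqref{eq:diff} is at most
\[
E\Big[(cl-\log n)^++\log\frac nm+\gamma_0\sqrt l\,\Big],
\]
where $\gamma_0$ depends only on $p$. This quantity is nonnegative, so we may replace the factor $k-m+1$ by $k$. Since $l$ is the length of a uniformly chosen surviving piece, $kE(cl-\log n)^+=S_c$ and $kE\sqrt l\le\sqrt{kn}$. Therefore
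\[
I(W;\Y)\le6\epsilon n+S_c+k\log\frac n{\epsilon k}+\gamma_0\sqrt{kn}.
\]
The inequality $\log x\le2\sqrt x$ gives the lemma with $\gamma=\gamma_0+2$.
\end{proof}

Average over $T$, using $k\le K$, Jensen's inequality and Lemma~\ref{lem:llnc}:
\[
I(W;\Y)\le I(W;\Y\mid T)\le E[S_c]+6\epsilon n+\gamma\sqrt{nE[K]/\epsilon}=n(C_c+6\epsilon)+o(n).
\]
By Fano's inequality, every achievable rate is at most $C_c+6\epsilon$. Letting $\epsilon\to0$ proves Theorem~\ref{thm:noisy}.\hfill$\blacksquare$

\section{Conclusion}

One statistic of the output, its surplus, governs both halves of the capacity theorem for the noiseless TPC. It bounds the chance that a wrong codeword explains the output, and it bounds the number of outputs that the decoder is likely to see. Neither bound depends on how the pieces were produced. The same proof thus applies to any input-independent mechanism of tearing and loss for which $S(\Y)/n$ converges in probability to a constant, including mechanisms with dependent lengths or bursts of losses.

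Our argument for the noisy channel gives only the weak converse. It would be interesting to have a counting proof in that setting as direct as Lemma~\ref{lem:count}.

\appendices
\section{Proof of Lemmas~\ref{lem:lln} and~\ref{lem:llnc}}

Let $c\in(0,1]$. Lemma~\ref{lem:lln} is the case $c=1$, in which $S_c=S(\Y)$ and $C_c=C$. Put
\[
G_i=B_i(cN_i-\log n)^+,\qquad \tilde S=\sum_{i=1}^KG_i,\qquad \Delta=\sum_{i=1}^KN_i-n .
\]
By the definitions of $\Co_d$ and $\RC_d$, we have $E[\tilde S]/n\to C_c$. Only the last piece is truncated, and it loses $\Delta$ bits, so $0\le\tilde S-S_c\le\Delta$.

Let $\rho_n=E[G_1]/\ell_n\in[0,1]$ and $D_i=G_i-\rho_nN_i$. Then $E[D_i]=0$, $|D_i|\le N_i$, and
\[
\tilde S-\rho_nn=\sum_{i=1}^nD_i\one_{\{K\ge i\}}+\rho_n\Delta .
\]
The event $\{K\ge i\}$ is determined by $N_1,\dots,N_{i-1}$. Hence the terms of the sum are orthogonal, and the sum has second moment at most $nE[N_1^2]$. The same bound holds for $\Delta$, because $\Delta^2\le N_K^2\le\sum_{i=1}^nN_i^2$. By \eqref{eq:moment}, both have $L^2$ norm $o(n)$.

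It follows that $\tilde S/n-\rho_n\to0$ and $S_c/n-\rho_n\to0$ in $L^2$. Taking expectations in the first statement gives $\rho_n\to C_c$. The second then gives $S_c/n\to C_c$ in $L^2$, and hence in probability.

For the last claim of Lemma~\ref{lem:llnc}, the independence of $N_i$ and $\{K\ge i\}$ gives $\ell_nE[K]=n+E[\Delta]=n+o(n)$. Thus $E[K]=o(n)$ when $\ell_n\to\infty$.\hfill$\blacksquare$

\end{document}
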